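\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SW}{\mathrm{SWAP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Unitary Interactions of Zero Quantum Capacity with a Passive Helper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quantum communication through a unitary interaction with an environment whose initial state is chosen by a helper. Karumanchi, Mancini, Winter, and Yang asked which unitaries have zero quantum capacity in this model, and conjectured that the square root of the swap is one of them. We disprove the conjecture: two uses of this gate give a rate above $0.065$ qubit per use. We then answer the question for every unitary whose environment is a qubit. The capacity vanishes if and only if the unitary is a controlled unitary, with the sender as control, followed by a swap. The same characterization holds in all dimensions, provided that the environment output is no larger than the sender's system and some product input gives it a state of full rank.

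The main tool is an identity satisfied by zero-capacity channels. We obtain it from a signaling scheme that aligns a rare input with a frequent one, up to a first-order residue. The residues at the receiver and at the environment contain the same three matrices, multiplied in opposite orders. The identity also shows that an irreducible channel with a full-rank response and equal output and environment dimensions has zero quantum capacity only if it is self-complementary.
\end{abstract}

\section{Introduction}
The quantum capacity of a channel is its regularized coherent information, as shown by Lloyd, Shor, and Devetak \cite{Lloyd,Shor,Devetak}. This formula does not readily tell whether the capacity is positive. The coherent information can vanish for any prescribed number of uses and become positive later \cite{Cubitt}, and two channels of zero capacity can have positive capacity together \cite{SmithYard}.

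Noise arises from an interaction with an environment, so it is natural to ask what is gained by controlling the environment. A helper who measures it after the interaction was considered in \cite{GW,SVW}. Karumanchi, Mancini, Winter, and Yang \cite{KMWY} introduced the \emph{passive} helper, who only prepares its initial state. They gave a regularized formula for the resulting capacity $Q_H$. They also found two-qubit unitaries that carry no quantum information when the helper uses product states, but do so when she entangles two uses. For bosonic systems, a suitable environment state gives a beam splitter positive capacity at arbitrarily high loss \cite{LPGH}; see also \cite{OMW}. For discrete quantum convolutions, the pure environment states that give positive capacity were recently determined in \cite{Conv}.

The basic question raised in \cite{KMWY} is which unitaries have $Q_H=0$. The swap is one, and so is a controlled unitary followed by a swap \cite{KMWY2}. It was conjectured in \cite{KMWY} that the two-qubit gate $\sqrt{\SW}$ is a further example; see \cite[Remark 12]{KMWY2}. To our knowledge, the question has remained open even for two qubits. The difficulty is that the helper may entangle any number of uses, while close to the swap almost all of the sender's information goes to the environment.

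In this paper, we show that the conjecture is false, and that the examples of \cite{KMWY2} are the only ones when the environment is a qubit. We prove the same in higher dimensions under a rank condition, which holds for almost every unitary on two systems of equal dimension.

Our starting point is the logarithmic singularity criterion of Siddhu \cite{Siddhu} and of Singh and Datta \cite{SD1}. It detects positive capacity when a rare input leaves the support of a frequent input more at the receiver than at the environment. This happens for almost every channel whose output is larger than its environment, but the dimension count gives nothing when the two are equal \cite{SD2}. We therefore construct inputs over many uses whose supports are nearly aligned. Hiding a signal inside the space occupied by noise at an eavesdropper is familiar from cooperative jamming \cite{XU}. Here two auxiliary uses make the alignment exact up to a residue that can be computed, and their cost disappears under tensor powers. The outcome is an equality of norms. The polarization argument behind Calabi's rigidity theorem \cite{Calabi} turns it into an algebraic identity for the unitary, which we solve.

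The paper is arranged as follows. Section \ref{sec:model} describes the model and Section \ref{sec:main} states the results. The converse and achievability parts are proved in Sections \ref{sec:converse} and \ref{sec:ach}. Section \ref{sec:gen} treats channels without a helper, and Section \ref{sec:conc} concludes.

\section{System Model}\label{sec:model}
Let $V:A\otimes E\to B\otimes F$ be a unitary between finite-dimensional Hilbert spaces. The sender holds $A$, the helper holds $E$, and the receiver obtains $B$. The environment output $F$ is lost. We write $|A|$ for the dimension of $A$ and assume $|A|\geq2$. Note that $|A||E|=|B||F|$.

For $n$ uses, the helper prepares a unit vector $\eta\in E^{\otimes n}$. This defines the channel
\begin{align*}
\mathcal N_\eta(\rho)=\tr_{F^{\otimes n}}\big[V^{\otimes n}(\rho\otimes\ket\eta\bra\eta)(V^{\otimes n})^\dagger\big].
\end{align*}
Its complement $\mathcal N^c_\eta$ is obtained by tracing out $B^{\otimes n}$ instead. A code consists of $\eta$, an encoder, and a decoder. The capacity $Q_H(V)$ is the supremum of the rates at which half of a maximally entangled state can be sent with fidelity tending to one.

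For a channel $\mathcal N$, the coherent information is $I_c(\rho,\mathcal N)=S(\mathcal N(\rho))-S(\mathcal N^c(\rho))$, where $S$ is the von Neumann entropy in bits. The quantum capacity is $Q(\mathcal N)=\sup_n\max_\rho\frac1nI_c(\rho,\mathcal N^{\otimes n})$. It is shown in \cite{KMWY} that
\begin{align}
Q_H(V)=\sup_n\max_{\eta}\frac1nQ(\mathcal N_\eta)=\sup_n\max_{\rho,\eta}\frac1nI_c(\rho,\mathcal N_\eta).\label{eq:QH}
\end{align}
In particular, $Q_H(V)=0$ implies $Q_H(V^{\otimes n})=0$ for all $n$.

We fix orthonormal bases and identify $\sum_{j,k}m_{jk}\ket j_B\ket k_F$ with the $|B|\times|F|$ matrix $M=(m_{jk})$. Norms and inner products of matrices are Hilbert--Schmidt. The reduced states of $M$ on $B$ and $F$ are $MM^\dagger$ and $(M^\dagger M)^T$, and tensor products of vectors become Kronecker products of matrices. Let $M(\psi,\eta)$ be the matrix of $V(\psi\otimes\eta)$, with the same notation for several uses. It is bilinear in $(\psi,\eta)$. Since $V$ is unitary, $\|M(\psi,\eta)\|=\|\psi\|\|\eta\|$, and
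\begin{align}
\text{the matrices } M(\psi,\eta) \text{ span all } |B|\times|F| \text{ matrices.}\label{eq:span}
\end{align}
Similarly, for a channel given by an isometry $A\to B\otimes F$, we write $M(\psi)$ for the image of $\psi$ and call it an \emph{output matrix}.

We call $V$ \emph{measuring} if there are orthonormal bases $\{a_i\}$ of $A$ and $\{f_i\}$ of $F$, and unitaries $U_i:E\to B$, such that
\begin{align}
V(a_i\otimes\eta)=U_i\eta\otimes f_i\quad\text{for all $i$ and }\eta\in E.\label{eq:meas}
\end{align}
Up to local unitaries, this is a controlled unitary followed by a swap. We call $V$ \emph{saturating} if $\rank M(\psi,\eta)=|F|^n$ for some $n\geq1$, $\psi\in A^{\otimes n}$, and $\eta\in E^{\otimes n}$.

\section{Main Results}\label{sec:main}
The first two theorems characterize the unitaries of zero capacity. Their converse parts are proved in Section \ref{sec:converse} and their achievability parts in Section \ref{sec:ach}.

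\begin{thm}\label{thm:general}
Let $V$ be saturating and $|F|\leq|A|$. Then $Q_H(V)=0$ if and only if $V$ is measuring.
\end{thm}

\begin{thm}\label{thm:qubit}
Let $V$ be any unitary with $|E|=|F|=2$. Then $Q_H(V)=0$ if and only if $V$ is measuring.
\end{thm}

The third theorem gives an explicit rate for $\sqrt{\SW}=\frac{1+i}{2}(I-i\,\SW)$. Let $h$ be the binary entropy function.

\begin{thm}\label{thm:sqrt}
The two-qubit gate $\sqrt{\SW}$ satisfies
\begin{align*}
Q_H(\sqrt{\SW})\geq\frac13\left[h\Big(\frac{20-\sqrt{85}}{40}\Big)-h\Big(\frac{20-\sqrt{181}}{40}\Big)\right]>0.065.
\end{align*}
\end{thm}

Up to local unitaries and complex conjugation, two-qubit gates form a tetrahedron whose vertices are the identity, CNOT, the double CNOT, and the swap \cite{KC,KMWY}. Theorem \ref{thm:qubit} says that $Q_H$ vanishes exactly on the edge joining the last two vertices. In \cite{KMWY}, a gate is called universally antidegradable if every pure single-use helper state gives an antidegradable channel. Such a gate has zero capacity when the helper is restricted to product states. Hence entanglement across uses activates \emph{every} universally antidegradable two-qubit gate off this edge.

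\begin{rem}
If $|F|\leq|B|$, almost every unitary is saturating, because a uniformly random vector has full Schmidt rank. Theorem \ref{thm:general} says nothing about unitaries that are not saturating or that have $|F|>|A|$. Apart from Theorem \ref{thm:qubit}, we do not classify those.
\end{rem}

\begin{rem}
For every $d\geq2$, the partial swap $V=\cos\theta\,I+i\sin\theta\,\SW$ on $\C^d\otimes\C^d$ has $Q_H(V)>0$ unless $\cos\theta=0$. Indeed, both parties can stay in a common two-dimensional subspace, where Theorem \ref{thm:qubit} applies. In \eqref{eq:meas}, the choice $\eta=a_1$ forces $f_1$ to be parallel to $a_1$, and then $\eta=a_2$ forces $\cos\theta=0$.
\end{rem}

\section{Converse}\label{sec:converse}
The converse part of Theorems \ref{thm:general} and \ref{thm:qubit} is known \cite{KMWY2}, and we include the short argument. If $V$ is measuring, so is $V^{\otimes n}$. With $a_i$, $f_i$, and $U_i$ referring to $V^{\otimes n}$, we have
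\begin{align*}
\mathcal N_\eta(\rho)=\sum_i\bra{a_i}\rho\ket{a_i}\,U_i\ket\eta\bra\eta U_i^\dagger,\qquad
\bra{f_i}\mathcal N^c_\eta(\rho)\ket{f_i}=\bra{a_i}\rho\ket{a_i}.
\end{align*}
The environment can thus reproduce the receiver's state by measuring in the basis $\{f_i\}$ and preparing $U_i\eta$. So $\mathcal N_\eta$ is antidegradable and has zero quantum capacity. By \eqref{eq:QH}, $Q_H(V)=0$. \hfill$\blacksquare$

\section{Achievability}\label{sec:ach}
We use three signaling schemes, which we outline before giving the details.
\begin{itemize}
\item {[Scheme 1. Partially entangled helper]:} For two uses of $\sqrt{\SW}$, the helper prepares a state that is entangled but not maximally so. The sender mixes two vectors of opposite parity.
\item {[Scheme 2. Filling the environment \cite{Siddhu}]:} A frequent input gives the environment a state of full rank. A rare input leaves the support of the receiver's state.
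\item {[Scheme 3. Alignment with two auxiliary uses]:} When Scheme 2 fails, the sender antisymmetrizes over two extra uses to create null spaces at both outputs. A small perturbation moves these null spaces without changing their dimensions. The rare input meets them only through this motion.
\end{itemize}

Schemes 2 and 3 rest on the following result of \cite{Siddhu} and \cite[Theorem II.7]{SD1}. Let $\psi$ be a pure input of $\mathcal N$, and let $K$ and $K^c$ project onto the kernels of its outputs under $\mathcal N$ and $\mathcal N^c$. If $\tr[K\mathcal N(\sigma)]>\tr[K^c\mathcal N^c(\sigma)]$ for some state $\sigma$, then mixing $\psi$ with a small amount of $\sigma$ gives positive coherent information. For pure $\sigma$, and in matrix notation, this reads as follows.

\begin{lem}[\cite{Siddhu,SD1}]\label{lem:log}
Suppose $Q(\mathcal N)=0$. Let $T\neq0$ and $T'$ be output matrices of $\mathcal N^{\otimes n}$. Let $\Pi^B$ and $\Pi^F$ be the orthogonal projections onto $\ker T^\dagger$ and $\ker T$. Then
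\begin{align*}
\|\Pi^BT'\|\leq\|T'\Pi^F\|.
\end{align*}
\end{lem}

The next proposition records what must hold when both schemes fail.

\begin{prop}\label{prop:three}
Suppose $Q(\mathcal N)=0$ and $R=M(\psi_0)$ has rank $|F|$. Then there is a linear map $\alpha$ from $A$ to the $|F|\times|F|$ matrices such that, for all $\psi,\varphi\in A$,
\begin{align}
M(\psi)&=R\,\alpha(\psi),\label{eq:factor}\\
\|R\,\alpha(\psi)\alpha(\varphi)\|&=\|R\,\alpha(\varphi)\alpha(\psi)\|.\label{eq:three}
\end{align}
\end{prop}

Below, Scheme 1 proves Theorem \ref{thm:sqrt}, Scheme 2 proves \eqref{eq:factor}, and Scheme 3 proves \eqref{eq:three}.

\subsubsection*{Scheme 1. Partially entangled helper}
Up to a common scalar, $\sqrt{\SW}$ has $M(\ket j,\ket k)=\ket j\bra k-i\ket k\bra j$. For two uses, take the unnormalized vectors
\begin{align*}
\eta=2\ket{00}+\ket{11},\qquad\psi_1=\ket{00}+i\ket{11},\qquad\psi_2=\ket{01},
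\end{align*}
and the input $\rho=\frac13(\ket{\psi_1}\bra{\psi_1}+\ket{\psi_2}\bra{\psi_2})$. Order the basis as $00,11,01,10$. The matrices $M_j=M(\psi_j,\eta)$ are
\begin{align*}
M_1&=\begin{pmatrix}-4i&1-2i\\-1+2i&2\end{pmatrix}\oplus\begin{pmatrix}0&2-i\\2-i&0\end{pmatrix},\\
M_2&=(1-i)\big(\ket{01}\bra\eta-i\ket\eta\bra{01}\big).
\end{align*}
Multiplying out gives
\begin{align*}
M_1M_1^\dagger+M_2M_2^\dagger&=\begin{pmatrix}29&-2\\-2&11\end{pmatrix}\oplus\begin{pmatrix}15&0\\0&5\end{pmatrix},\\
M_1^\dagger M_1+M_2^\dagger M_2&=\begin{pmatrix}29&10\\10&11\end{pmatrix}\oplus\begin{pmatrix}15&0\\0&5\end{pmatrix}.
\end{align*}
After division by $60$, these are the states of the receiver and the environment. Their second blocks agree. The first blocks each carry weight $\frac23$, and before the division they have eigenvalues $20\pm\sqrt{85}$ and $20\pm\sqrt{181}$. The coherent information is therefore
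\begin{align*}
\frac23\left[h\Big(\frac{20-\sqrt{85}}{40}\Big)-h\Big(\frac{20-\sqrt{181}}{40}\Big)\right]>\frac23(0.840-0.644)>0.13.
\end{align*}
Dividing by the two uses and applying \eqref{eq:QH} proves Theorem \ref{thm:sqrt}. \hfill$\blacksquare$

\subsubsection*{Scheme 2. Filling the environment}
Apply Lemma \ref{lem:log} with $T=R$ and $T'=M(\psi)$. Since $R$ is injective, $\Pi^F=0$, and hence $\Pi^BM(\psi)=0$. So the range of every $M(\psi)$ lies in the range of $R$. This gives \eqref{eq:factor}, with $\alpha$ linear and injective and $\alpha(\psi_0)=I$.

\subsubsection*{Scheme 3. Alignment with two auxiliary uses}
By \eqref{eq:factor}, we may replace $B$ by the range of $R$, so that $R$ is invertible. Let $\mathcal S=\alpha(A)$. If the matrices in $\mathcal S$ commute, \eqref{eq:three} is trivial. Assume that they do not.

We first choose the inputs for the auxiliary uses. For $X\in\mathcal S$, put
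\begin{align*}
\Delta(X)=X\otimes I-I\otimes X.
\end{align*}
If $X=\alpha(\psi)$, then $R^{\otimes2}\Delta(X)$ is the output matrix of $\psi\otimes\psi_0-\psi_0\otimes\psi$. The rank of $\Delta(X)$ takes its maximum $r$ on a dense subset of $\mathcal S$. The elements that commute with all of $\mathcal S$ form a proper subspace. So we can choose $X,Y\in\mathcal S$ with $\rank\Delta(X)=r$ and $XY\neq YX$. Set
\begin{align*}
G=R^{\otimes2}\Delta(X),\qquad H=R^{\otimes2}\Delta(Y).
\end{align*}
Here $G\neq0$, since $X$ is not scalar. Let $P^B$ and $P^F$ be the orthogonal projections onto $\ker G^\dagger$ and $\ker G$. We claim that
\begin{align}
P^BH\neq0.\label{eq:moves}
\end{align}
Otherwise, every linear functional that vanishes on the range of $\Delta(X)$ also vanishes on the range of $\Delta(Y)$. Writing a functional as $x\otimes y\mapsto x^TJy$, this says that $X^TJ=JX$ implies $Y^TJ=JY$. Every matrix is similar to its transpose, so $X^TJ=JX$ has an invertible solution $J$. Then $JX$ is also a solution. It follows that $JYX=Y^TJX=JXY$, which contradicts $XY\neq YX$.

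Next, fix $\psi,\varphi\in A$ and $m\geq1$, and let
\begin{align*}
D=R^{\otimes m},\qquad D_1=M(\psi)^{\otimes m},\qquad D_2=M(\varphi)^{\otimes m}.
\end{align*}
Over $m+2$ uses, the frequent and the rare input are those with output matrices
\begin{align*}
T_\epsilon=G\otimes D+\epsilon H\otimes D_1,\qquad T'=G\otimes D_2.
\end{align*}

We show that $\rank T_\epsilon$ is constant near $\epsilon=0$. For this purpose only, change bases on both sides so that $G=I_r\oplus0$, and let $H_{11},H_{12},H_{21},H_{22}$ be the corresponding blocks of $H$. By the maximality of $r$, we have $\rank(G+zH)\leq r$ for all $z\in\C$. Thus the Schur complement
\begin{align*}
zH_{22}-z^2H_{21}(I+zH_{11})^{-1}H_{12}
\end{align*}
vanishes for small $z$. Hence $H_{22}=0$ and $H_{21}H_{11}^kH_{12}=0$ for all $k\geq0$. With $Z=D^{-1}D_1$, the Schur complement of $G\otimes I+\epsilon H\otimes Z$ for small $\epsilon$ is then
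\begin{align*}
\epsilon H_{22}\otimes Z-\sum_{k\geq0}(-\epsilon)^{k+2}H_{21}H_{11}^kH_{12}\otimes Z^{k+2}=0.
\end{align*}
So $\rank T_\epsilon=r|F|^m$ for small $\epsilon$. The orthogonal projections $\Pi^B_\epsilon$ and $\Pi^F_\epsilon$ onto $\ker T_\epsilon^\dagger$ and $\ker T_\epsilon$ are therefore continuous at $0$:
\begin{align}
\Pi^B_\epsilon\to P^B\otimes I,\qquad\Pi^F_\epsilon\to P^F\otimes I\qquad(\epsilon\to0).\label{eq:cont}
\end{align}

The alignment is expressed by the two identities
\begin{align*}
T'&=T_\epsilon\,(I\otimes D^{-1}D_2)-\epsilon H\otimes D_1D^{-1}D_2,\\
T'&=(I\otimes D_2D^{-1})\,T_\epsilon-\epsilon H\otimes D_2D^{-1}D_1.
\end{align*}
Since $\Pi^B_\epsilon T_\epsilon=0$ and $T_\epsilon\Pi^F_\epsilon=0$, Lemma \ref{lem:log} gives, for small $\epsilon\neq0$,
\begin{align*}
\|\Pi^B_\epsilon(H\otimes D_1D^{-1}D_2)\|\leq\|(H\otimes D_2D^{-1}D_1)\Pi^F_\epsilon\|.
\end{align*}
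Letting $\epsilon\to0$ and using \eqref{eq:cont}, we obtain
\begin{align*}
\|P^BH\|\,\|R\,\alpha(\psi)\alpha(\varphi)\|^m\leq\|HP^F\|\,\|R\,\alpha(\varphi)\alpha(\psi)\|^m.
\end{align*}
The factors $\|P^BH\|$ and $\|HP^F\|$ do not depend on $m$, and the first is nonzero by \eqref{eq:moves}. Taking $m$-th roots and letting $m\to\infty$ proves \eqref{eq:three} with ``$\leq$''. Exchanging $\psi$ and $\varphi$ gives equality. This proves Proposition \ref{prop:three}. \hfill$\blacksquare$

\subsection{Proof for the achievability part of Theorem \ref{thm:general}}
We need four lemmas. The first two are standard.

\begin{lem}[Polarization, cf.\ \cite{Calabi}]\label{lem:polar}
Let $u$ and $v$ be holomorphic maps from a connected open set $\Omega\subseteq\C^k$ to a Hilbert space. If $\|u(z)\|=\|v(z)\|$ on $\Omega$, then $\langle u(w),u(z)\rangle=\langle v(w),v(z)\rangle$ for all $w,z\in\Omega$.
\end{lem}
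\begin{proof}
The difference of the two sides is holomorphic in $(\bar w,z)$ and vanishes for $w=z$. So all its Taylor coefficients at a point of the diagonal are zero.
\end{proof}

\begin{lem}\label{lem:power}
Let $u_1,\ldots,u_k$ and $v_1,\ldots,v_k$ be vectors in a finite-dimensional complex space. If $\sum_ju_j^{\otimes n}=\sum_jv_j^{\otimes n}$ for all $n\geq1$, then the two lists agree up to order.
\end{lem}
\begin{proof}
Choose a linear functional $\ell$ that takes different values on different vectors of the combined list. Then $\sum_j\ell(u_j)^n=\sum_j\ell(v_j)^n$ for all $n$. By Newton's identities, the numbers $\ell(u_j)$ and $\ell(v_j)$ agree up to order.
\end{proof}

\begin{lem}\label{lem:root}
If $V^{\otimes n}$ is measuring for some $n$, then $V$ is measuring.
\end{lem}
\begin{proof}
The hypothesis gives $|A|=|F|$ and $|E|=|B|$. Consider the blocks $K_{jk}=\bra j_BV\ket k_E:A\to F$. They satisfy $\sum_jK_{jk}^\dagger K_{jk}=I$. Let $\mathcal K(V)$ be the span of all $K_{jk}^\dagger K_{j'k'}$. By \eqref{eq:meas}, the elements of $\mathcal K(V^{\otimes n})$ are diagonal in a common basis. Since $\mathcal K(V^{\otimes n})$ contains $\mathcal K(V)\otimes I$, the elements of $\mathcal K(V)$ commute. This space is closed under adjoints, so it has a common orthonormal eigenbasis $\{a_i\}$.

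The subspaces $F_i=\operatorname{span}_{j,k}K_{jk}a_i$ are then nonzero and mutually orthogonal. There are $|F|$ of them, so each is spanned by a unit vector $f_i$. Thus $V(a_i\otimes\eta)=U_i\eta\otimes f_i$, where $U_i$ is an isometry and hence a unitary.
\end{proof}

\begin{lem}\label{lem:structure}
Let $|E|\leq|B|$, and let $M(\psi_0,\eta_0)$ have rank $|F|$. Suppose that
\begin{align}
M(\psi,\eta)=M(\psi_0,\eta)\,\alpha(\psi)\quad\text{for all }\psi\in A,\ \eta\in E,\label{eq:sep}
\end{align}
where $\alpha$ is linear and the matrices $\alpha(\psi)$ commute. Then $V$ is measuring.
\end{lem}
\begin{proof}
Let $w$ be any common unit eigenvector, with $\alpha(\psi)w=\chi(\psi)w$. Since $\alpha(\psi_0)=I$, the functional $\chi$ is nonzero. Write $\chi(\psi)=c\langle a,\psi\rangle$ with $c>0$ and $\|a\|=1$, and put $U\eta=cM(\psi_0,\eta)w$. By \eqref{eq:sep},
\begin{align*}
M(\psi,\eta)w=\langle a,\psi\rangle\,U\eta,\qquad\text{that is,}\qquad(I_B\otimes\bra{\bar w})V=\bra a\otimes U.
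\end{align*}
Multiplying by the adjoint gives $UU^\dagger=I_B$. Since $|E|\leq|B|$, the map $U$ is unitary. In particular, $|E|=|B|$ and $|A|=|F|$.

Now $\|M(a,\eta)w\|=\|\eta\|=\|M(a,\eta)\|$, so $M(a,\eta)$ vanishes on $w^\perp$. Therefore
\begin{align}
M(a,\eta)=(U\eta)\,w^\dagger.\label{eq:rankone}
\end{align}
Taking $\eta=\eta_0$ in \eqref{eq:sep} shows that $\alpha(a)$ also vanishes on $w^\perp$, so $\alpha(a)=c\,ww^\dagger$. Every $\alpha(\psi)$ thus commutes with $ww^\dagger$ and preserves $w^\perp$.

Commuting matrices have a common eigenvector in each nonzero invariant subspace. Repeating the argument gives an orthonormal basis $\{w_i\}$ of common eigenvectors. For each of them, \eqref{eq:rankone} reads $V(a_i\otimes\eta)=U_i\eta\otimes\bar w_i$. These outputs are orthogonal for different $i$, so the $a_i$ are orthonormal. They form a basis because $|A|=|F|$.
\end{proof}

Now let $V$ be saturating, with $|F|\leq|A|$ and $Q_H(V)=0$. We must show that $V$ is measuring. Note that $|E|\leq|B|$. By Lemma \ref{lem:root}, we may replace $V$ by a tensor power. So assume that $R=M(\psi_0,\eta_0)$ has rank $|F|$ for some $\psi_0\in A$ and $\eta_0\in E$, and let $L$ be a left inverse of $R$.

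\subsubsection{From equal norms to equal matrices}
For $\eta$ in a small ball $\Omega$ around $\eta_0$, the matrix $LM(\psi_0,\eta)$ is invertible. By \eqref{eq:QH}, Proposition \ref{prop:three} applies to the channel with helper state $\eta/\|\eta\|$. It gives $M(\psi,\eta)=M(\psi_0,\eta)\alpha_\eta(\psi)$, where necessarily
\begin{align*}
\alpha_\eta(\psi)=\big(LM(\psi_0,\eta)\big)^{-1}LM(\psi,\eta).
\end{align*}
The map $u(\psi,\varphi,\eta)=M(\psi,\eta)\,\alpha_\eta(\varphi)$ is holomorphic on $A\times A\times\Omega$. By \eqref{eq:three}, its norm is unchanged when $\psi$ and $\varphi$ are exchanged. Lemma \ref{lem:polar} yields
\begin{align*}
\langle u(\psi',\varphi',\eta'),u(\psi,\varphi,\eta)\rangle=\langle u(\varphi',\psi',\eta'),u(\varphi,\psi,\eta)\rangle.
\end{align*}
For $\varphi'=\psi_0$, the first arguments on both sides equal $M(\psi',\eta')$. Since $\Omega$ spans $E$, these matrices span the whole matrix space by \eqref{eq:span}. Hence
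\begin{align}
u(\psi,\varphi,\eta)=u(\varphi,\psi,\eta)\qquad(\eta\in\Omega).\label{eq:sym}
\end{align}
Write $\alpha=\alpha_{\eta_0}$. At $\eta=\eta_0$, \eqref{eq:sym} says that the matrices $\alpha(\psi)$ commute.

\subsubsection{Entangling the helper's state over many uses}
The derivative of $u$ with respect to $\eta$ at $\eta_0$, in the direction $e\in E$, is $g_1+g_2-g_3$, where
\begin{align*}
g_1(\psi,\varphi,e)&=M(\psi,e)\,\alpha(\varphi),\\
g_2(\psi,\varphi,e)&=R\,\alpha(\psi)\,LM(\varphi,e),\\
g_3(\psi,\varphi,e)&=R\,\alpha(\psi)\,LM(\psi_0,e)\,\alpha(\varphi).
\end{align*}
We regard these trilinear maps as linear maps $A\otimes A\otimes E\to B\otimes F$. Let $\tilde g_j$ denote $g_j$ with $\psi$ and $\varphi$ exchanged. Differentiating \eqref{eq:sym} gives $g_1+g_2+\tilde g_3=\tilde g_1+\tilde g_2+g_3$.

The whole argument also applies to $V^{\otimes n}$, with $\psi_0^{\otimes n}$, $\eta_0^{\otimes n}$, and $L^{\otimes n}$. The direction $e$ is then an arbitrary vector of $E^{\otimes n}$, and each $g_j$ is replaced by $g_j^{\otimes n}$. Therefore
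\begin{align*}
g_1^{\otimes n}+g_2^{\otimes n}+\tilde g_3^{\otimes n}=\tilde g_1^{\otimes n}+\tilde g_2^{\otimes n}+g_3^{\otimes n}\qquad\text{for all }n\geq1.
\end{align*}
By Lemma \ref{lem:power}, $g_1$ equals one of $\tilde g_1$, $\tilde g_2$, and $g_3$.

\subsubsection{The three cases}
First, suppose $g_1=\tilde g_1$. Setting $\varphi=\psi_0$ gives \eqref{eq:sep}, so $V$ is measuring by Lemma \ref{lem:structure}.

Next, suppose $g_1=\tilde g_2$. By \eqref{eq:span}, we have $Z\alpha(\varphi)=R\alpha(\varphi)LZ$ for every $|B|\times|F|$ matrix $Z$. Taking $Z$ of rank one shows that every nonzero row vector is a left eigenvector of $\alpha(\varphi)$. So $\alpha(\varphi)$ is scalar for all $\varphi$. This is impossible, since $\alpha$ is injective and $|A|\geq2$.

Finally, suppose $g_1=g_3$. Setting $\varphi=\psi_0$ gives
\begin{align*}
M(\psi,e)=R\,\alpha(\psi)L\,M(\psi_0,e).
\end{align*}
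By \eqref{eq:span}, $R$ is surjective. Thus $|F|=|B|\geq|E|$ and $L=R^{-1}$. After transposition, this is \eqref{eq:sep} for the unitary obtained from $V$ by exchanging its outputs, with the commuting matrices $(R\alpha(\psi)R^{-1})^T$. Lemma \ref{lem:structure} gives
\begin{align*}
V(a_i\otimes\eta)=b_i\otimes U_i\eta
\end{align*}
for orthonormal bases $\{a_i\}$ of $A$ and $\{b_i\}$ of $B$, and unitaries $U_i:E\to F$. If the helper prepares an eigenvector of $U_1^\dagger U_2$, the span of $a_1$ and $a_2$ reaches the receiver without noise. Then $Q_H(V)\geq1$, a contradiction.

Only the first case can occur, which proves Theorem \ref{thm:general}. \hfill$\blacksquare$

\subsection{Proof for the achievability part of Theorem \ref{thm:qubit}}
Let $|E|=|F|=2$ and $Q_H(V)=0$. If $V$ is saturating, Theorem \ref{thm:general} applies. Otherwise, every $M(\psi,\eta)$ has rank at most one. For a fixed unit vector $\eta$, the subspace $V(A\otimes\eta)$ then consists of product vectors, so its elements share their $B$ factor or their $F$ factor. In the latter case $\mathcal N_\eta$ is noiseless, which is excluded.

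Hence, for an orthonormal basis $\eta_0,\eta_1$ of $E$,
\begin{align*}
V(\psi\otimes\eta_j)=b_j\otimes W_j\psi\qquad(j=0,1),
\end{align*}
with unit vectors $b_j$ and isometries $W_j:A\to F$. It follows that $|A|=|B|=2$, that the $W_j$ are unitary, and that $b_0\perp b_1$. Let $\{a_i\}$ be an orthonormal eigenbasis of $W_0^\dagger W_1$, with eigenvalues $\lambda_i$. Then
\begin{align*}
V(a_i\otimes\eta_0)=b_0\otimes W_0a_i,\qquad V(a_i\otimes\eta_1)=\lambda_ib_1\otimes W_0a_i,
\end{align*}
so $V$ is measuring. \hfill$\blacksquare$

\section{Generalization to Channels without a Helper}\label{sec:gen}
Proposition \ref{prop:three} concerns a single channel, and it also applies when there is no helper. Let $\mathcal N$ be given by an isometry $A\to B\otimes F$ with $|B|=|F|=d\geq2$. Suppose that some output matrix $R=M(\psi_0)$ is invertible. We call $\mathcal N$ \emph{irreducible} if the matrices $\alpha(\psi)=R^{-1}M(\psi)$ have no common invariant subspace other than $0$ and $\C^d$. We call $\mathcal N$ \emph{self-complementary} if $\mathcal N(\cdot)=U\mathcal N^c(\cdot)U^\dagger$ for a unitary $U$.

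\begin{thm}\label{thm:self}
Let $\mathcal N$ be irreducible, with $|B|=|F|\geq2$ and an invertible output matrix. Then $Q(\mathcal N)=0$ if and only if $\mathcal N$ is self-complementary.
\end{thm}

A conclusion of this kind was obtained for discrete quantum convolutions in \cite{Conv}. Irreducibility cannot be dropped. An amplitude damping channel with damping probability strictly between $\frac12$ and $1$ has zero capacity and is not self-complementary.

\subsection{Converse}
If $\mathcal N$ is self-complementary, then $I_c(\rho,\mathcal N^{\otimes n})=0$ for all $n$ and $\rho$. Hence $Q(\mathcal N)=0$. \hfill$\blacksquare$

\subsection{Achievability}
Suppose $Q(\mathcal N)=0$, and let $\mathcal S=\alpha(A)$. This space contains $I$. By Burnside's theorem, it generates all $d\times d$ matrices, so its elements do not all commute.

For $d^n\times d^n$ matrices, write $\langle Z,Z'\rangle_R=\langle R^{\otimes n}Z,R^{\otimes n}Z'\rangle$. Apply Proposition \ref{prop:three} to $\mathcal N^{\otimes n}$ and the invertible output matrix $R^{\otimes n}(I-T)$, where $T\in\mathcal S^{\otimes n}$ is small. For all $X,Y\in\mathcal S^{\otimes n}$, it gives
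\begin{align*}
\|X(I-T)^{-1}Y\|_R=\|Y(I-T)^{-1}X\|_R.
\end{align*}
We use Lemma \ref{lem:polar} and compare the terms of degree $k$ in both $T$ and $T'$ to get
\begin{align*}
\langle XT^kY,X'(T')^kY'\rangle_R=\langle YT^kX,Y'(T')^kX'\rangle_R.
\end{align*}
Substitute $T=\sum_{j=1}^kt_jT_j$ and $T'=\sum_{j=1}^kt'_jT'_j$, and extract the coefficient of $\bar t_1\cdots\bar t_k\,t'_1\cdots t'_k$. With $T_\pi=T_{\pi(1)}\cdots T_{\pi(k)}$ for a permutation $\pi$, we obtain
\begin{align*}
\sum_{\pi,\pi'}\langle XT_\pi Y,X'T'_{\pi'}Y'\rangle_R=\sum_{\pi,\pi'}\langle YT_\pi X,Y'T'_{\pi'}X'\rangle_R.
\end{align*}
Each summand, as a form in its $2k+4$ arguments, is the $n$-th tensor power of the same form for $n=1$. By Lemma \ref{lem:power}, there are permutations $\pi,\pi'$ such that, for all arguments in $\mathcal S$,
\begin{align}
\langle XT_1\cdots T_kY,\,X'T'_1\cdots T'_kY'\rangle_R=\langle YT_\pi X,\,Y'T'_{\pi'}X'\rangle_R.\label{eq:words}
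\end{align}

We claim that $\pi$ reverses the order. Otherwise, $T_i$ precedes $T_j$ in $T_\pi$ for some $i<j$. Set every argument except $T_i,T_j,X',Y'$ equal to $I$. Then \eqref{eq:words} says that $X'Y'-Y'X'$ is orthogonal to every product of two elements of $\mathcal S$, and hence to itself. So all elements of $\mathcal S$ commute, a contradiction. The same argument applies to $\pi'$.

Since $k$ is arbitrary and $I\in\mathcal S$, reversing the order of the factors preserves the inner product of any two products of elements of $\mathcal S$. Reversal therefore extends to a well-defined linear map $\tau$ on all $d\times d$ matrices, which is isometric for $\|\cdot\|_R$. It fixes $\mathcal S$ pointwise and satisfies $\tau(ZZ')=\tau(Z')\tau(Z)$. By the Skolem--Noether theorem, $\tau(Z)=JZ^TJ^{-1}$ for some invertible $J$.

Put $U=RJ$ and $W=(JR^T)^{-1}$. The map
\begin{align*}
M\mapsto R\,\tau(R^{-1}M)=UM^TW
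\end{align*}
preserves the Hilbert--Schmidt norm. So $U\otimes W^T$ is unitary, and after moving a scalar from one factor to the other, both $U$ and $W$ are unitary. The map fixes each output matrix $M=M(\psi)$, and hence
\begin{align*}
MM^\dagger=U(M^\dagger M)^TU^\dagger.
\end{align*}
Thus $\mathcal N(\cdot)=U\mathcal N^c(\cdot)U^\dagger$ on pure states, and by linearity on all states. \hfill$\blacksquare$

\section{Conclusion}\label{sec:conc}
We showed that $\sqrt{\SW}$ has positive quantum capacity with a passive helper, contrary to the conjecture of \cite{KMWY}. We also determined the unitaries of zero capacity among all those with a qubit environment, and among the saturating ones with $|F|\leq|A|$ in every dimension. In each case, the capacity vanishes only when the environment receives a perfect record of the sender's input in a fixed basis.

The proof needs an output of full rank at the environment. It remains open whether every zero-capacity unitary on two systems of equal dimension is measuring without this assumption. It would also be useful to know how many uses the helper must entangle as the unitary approaches the swap.

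\end{document}
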